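\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\k}{\mathbbm{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
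\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lmod}{\operatorname{-mod}}

\title[Simple modules, blocks and Cartan invariants]{Simple modules, blocks and Cartan invariants of truncated current Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be the Lie algebra of a standard reductive group in characteristic $p$, and let $\g_m=\g[t]/(t^{m+1})$. We classify the simple $\g_m$-modules, for every $m$ and every $p$-character $\chi$, in terms of reductive Lie algebras. An explicit chain of stabilisers attaches to $\chi$ a reductive group $L$ and a $p$-character $\psi$ of $\fl=\Lie(L)$. The simple $U_\chi(\g_m)$-modules correspond bijectively to the simple $U_\psi(\fl)$-modules, and their dimensions differ by an explicit power of $p$. We also determine the Cartan invariants and the blocks of $U_\chi(\g_m)$. No lower bound on $p$ is required beyond the standard hypotheses.

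The results hold for a large class of non-reductive groups. In odd characteristic it contains the centralisers and parabolic subgroups of standard reductive groups, and in every characteristic it contains the unit groups of all finite dimensional algebras. For these groups we deduce Kac's divisibility conjecture and the existence of modules of the predicted minimal dimension.
\end{abstract}

\maketitle

\section{Introduction}

Kirillov's orbit method was extended to arbitrary real algebraic groups by Duflo \cite{Du}, who reduced their unitary duals to those of reductive groups. His construction repeatedly restricts a linear form to the unipotent radical and considers the stabiliser of the restriction.\vspace{4pt}

Over an algebraically closed field $\k$ of characteristic $p>0$ the corresponding programme was begun by Kac--Weisfeiler \cite{KW}. A simple module over a restricted Lie algebra $\g$ has a $p$-character $\chi\in\g^*$. One would like to read off the simple modules, blocks and Cartan invariants of the reduced enveloping algebra $U_\chi(\g)$ from the coadjoint geometry of $\chi$. The basic invariant is $d(\chi):=\frac12(\dim\g-\dim\g^\chi)$. For standard reductive groups Premet \cite{Pr} proved that $p^{d(\chi)}$ divides the dimension of every $U_\chi(\g)$-module, and Premet--Topley \cite{PT} proved Humphreys' conjecture that this bound is attained. The blocks were found by Brown--Gordon \cite{BG}, and for large $p$ the simple modules are governed by Springer fibres \cite{BMR,BM}. Kac \cite{Kac} conjectured that Premet's theorem extends to all algebraic groups.\vspace{4pt}

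Chaffe--Topley \cite{CT} proposed the truncated current algebras $\g_m=\g[t]/(t^{m+1})$ as a test of the non-reductive theory. They classified the simple modules when $\chi$ is homogeneous of standard Levi type, and they computed the Cartan invariants when $\chi$ is zero or regular semisimple. The general classification was left open. As they observed, a $p$-character of $\g_m$ need not admit any baby Verma modules.\vspace{4pt}

The strongest result since then is due to Shi \cite{Sh}. For a restricted Lie algebra of dimension less than $p$, Shi reduces the classification of simple modules to the reductive case and finds the dimensions of their projective covers. This applies to $\g_m$ when $p>(m+1)\dim\g$, and hence to finitely many $m$ in each characteristic. Two difficulties arise without such a bound. First, the stabilisers met in the reduction may fail to be smooth, so there is no evident reason for it to end at a reductive group. Second, the $p$-mapping need not vanish on nilpotent ideals, so that their eigenvalues on a module differ from the values of $\chi$. Some hypothesis is needed, since Kac's conjecture fails for a solvable group of dimension three \cite[Example~6.7]{Sh}.\vspace{4pt}

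In this paper we overcome both difficulties for $\g_m$, for all $m$ at once. We also compute the Cartan invariants and blocks, which to our knowledge is new even for large $p$. Let $G$ be standard reductive, let $G_m=G(\k[t]/(t^{m+1}))$ and let $\chi\in\g_m^*$. Put $H_0:=G_m$, and let $H_{i+1}$ be the connected stabiliser in $H_i$ of the restriction of $\chi$ to $\Lie R_u(H_i)$. The chain becomes constant at a group $C$, and we set $L:=C/R_u(C)$.

\begin{Theorem*}
Suppose that $p>2$ or $G=\GL_n$. The restriction of $\chi$ to $\Lie(C)$ is the sum of a $C$-invariant form and a form $\psi\in\fl^*$. There is an exact, fully faithful functor $F:U_\psi(\fl)\lmod\to U_\chi(\g_m)\lmod$ which is bijective on simple modules, and
$$\dim F(Y)=p^{d(\chi)-d(\psi)}\dim Y,\qquad [Q(FY):FY']=[Q(Y)\otimes\Sb(\fk):Y'].$$
Here $Q$ denotes the projective cover and $\Sb(\fk)$ is the truncated symmetric algebra of an explicit $L$-module $\fk$. The blocks of $U_\chi(\g_m)$ are given by linkage under the Weyl group of $L$ together with translation by the weights of $\fk$.
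\end{Theorem*}

The remaining standard groups in characteristic two reduce to general linear groups (Remark~\ref{R:two}). The paper is arranged as follows.\vspace{6pt}

\begin{enumerate}
\setlength{\itemsep}{6pt}
\item[(\S\ref{S:prelim})] We fix notation and list the results on reductive Lie algebras which we use.

\item[(\S\ref{S:log})] We introduce \emph{logarithmic groups}. These carry an equivariant map to their Lie algebra which is compatible with a filtration of the unipotent radical. The key facts are that the relevant stabilisers are smooth (Lemma~\ref{L:smooth}) and are again logarithmic (Proposition~\ref{P:hereditary}). The class contains $G_m$ and many other groups (Proposition~\ref{P:examples}).

\item[(\S\ref{S:step})] We carry out one step of the reduction (Theorem~\ref{T:step}). Smoothness forces the difference between the eigenvalues and the $p$-character to be an invariant form, so that it does not affect stabilisers (Lemma~\ref{L:eigen}). We use induction from the stabiliser of a weight, which goes back to \cite{KW}, and a Weil representation. The same two devices are used in \cite{Sh}. The filtration of projective modules in Lemma~\ref{L:induction} is what gives the Cartan invariants.

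\item[(\S\ref{S:main})] We prove the above theorem for logarithmic groups (Theorem~\ref{T:main} and Corollary~\ref{C:blocks}). We deduce the conjectures of Kac and Humphreys for these groups (Corollary~\ref{C:KW}).

\item[(\S\ref{S:currents})] We make the answer explicit for $\g_m$ in two cases: all homogeneous $p$-characters of positive degree in all types (Theorem~\ref{T:homogeneous}), and all $p$-characters when $\g=\gl_n$ (Theorem~\ref{T:gl}).\vspace{6pt}
\end{enumerate}

In general our classification is relative to the reductive case. This cannot be avoided, because every simple $\g$-module is a simple $\g_m$-module. On the other hand $\rank L\le\rank G$. The geometric theory of \cite{BMR,BM} therefore describes the simple $\g_m$-modules once $p$ exceeds a bound which does not depend on $m$ (Remark~\ref{R:geometry}).

\section{Preliminaries}
\label{S:prelim}

Algebraic groups are smooth and affine over $\k$, and their Lie algebras are denoted by the corresponding gothic letters. Stabilisers and intersections are scheme-theoretic, and stabilisers are written with superscripts. Modules are finite dimensional. Our reference for restricted Lie algebras is \cite{SF}.

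\subsection{Reduced enveloping algebras}
Let $H$ be a connected algebraic group and $\chi\in\h^*$. The algebra $U_\chi(\h)$ is the quotient of $U(\h)$ by the relations $x^p-x^{[p]}=\chi(x)^p$. We keep the symbol $\chi$ for restrictions to subalgebras. For a subspace $V\subseteq\h$ we put
$$V^\perp:=\{y\in\h\mid\chi([y,V])=0\}.$$
Thus $\h^\perp=\h^\chi$ and $V^{\perp\perp}=V+\h^\perp$.

Tensor products make the Grothendieck group of $U_\chi(\h)$ a module over the Grothendieck ring of rational $H$-modules. For a module $M$ we write $\Sb(M)=\bigoplus_j\Sb^j(M)$ for the quotient of $S(M)$ by the ideal generated by all $v^p$ with $v\in M$. The class $[\Sb(M)]$ is multiplicative in short exact sequences.

\begin{Lemma}
\label{L:theta}
Let $N$ be a normal subgroup of $H$. The formula $(\theta\eta)(x):=\eta(x^{[p]})^{1/p}$ defines an additive operator $\theta$ on $(\n^*)^H$, and $1-\theta$ is surjective. For $\eta\in(\n^*)^H$, the one dimensional $\n$-module $\k_\eta$ has $p$-character $\eta-\theta\eta$.
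\end{Lemma}
\begin{proof}
Since $\eta([\n,\n])=0$, Jacobson's formula shows that $\theta\eta$ is linear. It is fixed by $H(\k)$, and hence by $H$, because $H$ is reduced. Choose coordinates on $(\n^*)^H$ and let $\mathrm{Fr}$ raise them to the $p$th power. Then $\theta\circ\mathrm{Fr}$ is linear. So $(1-\theta)\circ\mathrm{Fr}$ is an endomorphism of a vector group with finite kernel, and is therefore surjective. The last claim is clear.
\end{proof}

\subsection{Standard reductive groups}
\label{ss:reductive}
A connected reductive group is \emph{standard} if (H1) its derived group is simply connected, (H2) $p$ is good, and (H3) its Lie algebra has a non-degenerate bilinear form invariant under the group. We call it \emph{almost standard} if it is the image of a standard group under an \'etale isogeny. Such an isogeny identifies the restricted Lie algebras.

Let $L$ be almost standard and $\psi\in\fl^*$. Choose a Borel subgroup such that $\psi$ vanishes on the Lie algebra of its unipotent radical. Let $T$ be a maximal torus in it, with Weyl group $W$, and put
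$$\Lambda_\psi:=\{\mu\in\ft^*\mid\mu(h)^p-\mu(h^{[p]})=\psi(h)^p\text{ for all }h\in\ft\}.$$
For $\mu\in\Lambda_\psi$ we have the baby Verma module $Z(\mu)$. We use the following known results.
\begin{enumerate}
\item[(R1)] Every $U_\psi(\fl)$-module has dimension divisible by $p^{d(\psi)}$ \cite{Pr}, \cite[7.6]{Ja1}. Some module has dimension exactly $p^{d(\psi)}$ \cite{PT}.
\item[(R2)] Every simple $U_\psi(\fl)$-module is a quotient of some $Z(\mu)$. Each $Z(\mu)$ lies in a single block, and $Z(\mu)$, $Z(\mu')$ lie in the same block if and only if $\mu'\in W\cdot\mu$ for the dot action \cite{BG}, \cite[\S C]{Ja2}.
\item[(R3)] If $\psi=0$ then the simple modules are the heads $Y(\mu)$ of the $Z(\mu)$, for $\mu\in\Lambda_0$, and these are pairwise non-isomorphic. Moreover $[Q(Y(\mu))]=\sum_{\nu\in\Lambda_0}[Z(\nu):Y(\mu)]\,[Z(\nu)]$ \cite[II.3, II.11]{Ja3}.
\end{enumerate}
If $M$ is a rational $L$-module with weights $\gamma_1,\dots,\gamma_n$, then the tensor identity gives
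\begin{equation}
\label{e:vermatensor}
[Z(\mu)\otimes M]=\sum_{i=1}^n[Z(\mu+d\gamma_i)].
\end{equation}

\section{Logarithmic groups}
\label{S:log}

\subsection{Logarithms and smoothness}
A \emph{logarithm} on a connected algebraic group $G$ is a $G$-equivariant morphism $\phi:G\to\g$ with $\phi(1)=0$ and $d_1\phi=\mathrm{id}$. For reductive groups such maps were used by Bardsley--Richardson \cite{BR}, and they are called quasi-logarithms in \cite{KV}.

Fix a logarithm $\phi$. A closed connected subgroup $H$ is \emph{linear} if $\phi(H)\subseteq\h$. In that case $\phi|_H$ is a logarithm on $H$. A closed connected normal subgroup $N$ is \emph{admissible} in $G$ if
$$\phi(gn)-\phi(g)\in\n\qquad\text{for all }g\in G,\ n\in N.$$
Such an $N$ is linear, and $\phi$ induces a logarithm on $G/N$. Note that $G$ is admissible in itself.

\begin{Lemma}
\label{L:smooth}
Each of the following subgroup schemes of $G$ is smooth, with linear identity component:
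\begin{enumerate}
\item the intersection of two linear subgroups;
\item the stabiliser $G^\eta$, where $N$ is admissible and $\eta\in\n^*$;
\item the centraliser of an element of $\g$;
\item the centraliser of a closed subgroup scheme, or the fixed points of an automorphism commuting with $\phi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $\phi$ is an isomorphism from the formal neighbourhood of $1$ to that of $0$. Suppose that a subgroup scheme $S$ agrees there with $\phi^{-1}(V)$, for a subspace $V\subseteq\g$. Then $S$ is smooth with Lie algebra $V$, and $\phi(S^\circ)\subseteq V$. It suffices to find $V$ in each case.

A linear subgroup $H$ agrees with $\phi^{-1}(\h)$ near $1$, since it is contained in it and both are smooth there of the same dimension. This gives (1). Part (4) holds because an equivariant isomorphism preserves fixed point schemes.

For a point $g$ of $G$ over any commutative $\k$-algebra, define the operator $J_g$ by
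$$\phi(g(1+\epsilon y))=\phi(g)+\epsilon J_g(y),\qquad \epsilon^2=0.$$
Equivariance under conjugation by $g$ shows that $J_g$ commutes with $\Ad(g)$. Equivariance under conjugation by $1+\epsilon y$ gives $[y,\phi(g)]=J_g(\Ad(g^{-1})y-y)$. Hence
\begin{equation}
\label{e:J}
\ad\phi(g)=J_g\circ(1-\Ad g^{-1})=(1-\Ad g^{-1})\circ J_g.
\end{equation}
If $N$ is admissible then $J_g$ preserves $\n$. For $g$ near $1$ it is invertible on both $\g$ and $\n$. By \eqref{e:J}, such a $g$ fixes $\eta\in\n^*$ if and only if $\phi(g)$ kills $\eta$, and it fixes $x\in\g$ if and only if $[\phi(g),x]=0$. This proves (2) and (3).
\end{proof}

Part (1) has two consequences which we use without comment. If $H$ is linear and $N$ is admissible in $G$, then $(H\cap N)^\circ$ is admissible in $H$, with Lie algebra $\h\cap\n$. If $N$ and $N'$ are admissible in $G$, then so are $(N\cap N')^\circ$ and $NN'$, with Lie algebras $\n\cap\n'$ and $\n+\n'$.

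\subsection{The reductive case}

\begin{Lemma}
\label{L:reductive}
A standard reductive group has a logarithm. A reductive group with a logarithm is almost standard.
\end{Lemma}
\begin{proof}
Let $G$ be reductive, with maximal torus $T$, roots $\Phi$ and simple roots $\Delta$. Suppose that (H1) and (H2) hold, and that the $d\alpha$ with $\alpha\in\Delta$ are linearly independent. We claim that some rational representation of $G$ has a non-degenerate trace form.

For each simple factor of the derived group take the natural module in classical types and the adjoint module in exceptional types. These modules are simple, so they extend to $G$. Let $\beta$ be the trace form of their direct sum. As $p$ is good, $\beta(e_\alpha,e_{-\alpha})\ne0$ for all $\alpha\in\Phi$ \cite[I.5.3]{SS}. It remains to consider $\beta$ on $\ft$, where it is defined over $\F_p$. Invariance gives
\begin{equation}
\label{e:coroot}
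\beta(h_\alpha,\cdot)=\beta(e_\alpha,e_{-\alpha})\,d\alpha\quad\text{on }\ft.
\end{equation}
So the radical of $\beta$ meets the span $\ft'$ of the $h_\alpha$ trivially. By (H1), the differentials of the characters of $G$ span $(\ft/\ft')^*$. If the radical is non-zero, choose a character $\xi$ such that $d\xi$ does not vanish on it. Adding $\xi$ to the representation replaces $\beta$ by $\beta+d\xi\otimes d\xi$, which has larger rank and the same values on root vectors. Repeating this proves the claim.

If $G$ is standard, then (H1) and the analogue of \eqref{e:coroot} for the form in (H3) show that the $d\alpha$ are independent. Take $\rho:G\to\GL(V)$ as in the claim and let $\pi:\gl(V)\to\g$ be the orthogonal projection. Then $\phi(g):=\pi(\rho(g)-1)$ is a logarithm.

Conversely, if $G$ has a logarithm then the centralisers of all closed subgroup schemes are smooth, by Lemma~\ref{L:smooth}(4). Herpel \cite[Theorem~1.1]{He} proved that this forces $p$ to be pretty good. That is, $p$ is good and neither $X^*(T)/\Z\Phi$ nor $X_*(T)/\Z\Phi^\vee$ has $p$-torsion. By the last condition $G$ has an \'etale cover satisfying (H1). By the other two the claim applies to this cover, and gives (H3).
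\end{proof}

\subsection{Definition and examples}
We say that $G$ is \emph{logarithmic} if it has a logarithm and a chain of admissible subgroups
\begin{equation}
\label{e:chain}
R_u(G)=V_0\supseteq V_1\supseteq\dots\supseteq V_s=1
\end{equation}
such that each $\Lie(V_i)/\Lie(V_{i+1})$ is abelian with zero $p$-mapping.

\begin{Proposition}
\label{P:hereditary}
Let $G$ be logarithmic. Then its parabolic subgroups are linear, and its linear subgroups are logarithmic.
\end{Proposition}
\begin{proof}
Let $\bar\phi$ be the induced logarithm on $\bar G=G/R_u(G)$. A parabolic subgroup $\bar P\subseteq\bar G$ is defined by a cocharacter $\tau$. For $i\ge1$ let $\bar P_i$ be generated by the root subgroups of $\tau$-weight at least $i$. For $g\in\bar P$ the curve $z\mapsto\tau(z)g\tau(z)^{-1}$ extends to $z=0$. Hence so does $\Ad\tau(z)\bar\phi(g)$, which means that $\bar\phi(g)\in\Lie\bar P$. For $n\in\bar P_i$ the curves attached to $g$ and $gn$ agree modulo $z^i$. Hence
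$$\Ad\tau(z)\big(\bar\phi(gn)-\bar\phi(g)\big)\equiv0\pmod{z^i},$$
which means that $\bar P_i$ is admissible in $\bar P$. So the preimage $P\subseteq G$ of $\bar P$ is linear. The preimages of the $\bar P_i$, followed by \eqref{e:chain}, show that $P$ is logarithmic.

Now let $H$ be linear. Apply the Borel--Tits theorem \cite[30.3]{Hu} to the image of $R_u(H)$ in $\bar G$. It gives a parabolic subgroup $P\supseteq H$ with $R_u(H)\subseteq R_u(P)$, and so $R_u(H)=(H\cap R_u(P))^\circ$. Intersecting the chain of $P$ with $H$ and taking identity components gives a chain for $H$.
\end{proof}

\begin{Proposition}
\label{P:examples}
The following groups are logarithmic:
\begin{enumerate}
\item standard reductive groups;
\item $G(A)$, where $G$ is logarithmic and $A$ is a finite dimensional commutative algebra;
\item the identity components of centralisers, and of intersections of parabolic subgroups, in a logarithmic group;
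\item the unit group $B^\times$ of a finite dimensional associative algebra $B$;
\item for $p>2$, the connected unitary group of a finite dimensional algebra with involution.
\end{enumerate}
\end{Proposition}
\begin{proof}
Parts (1) and (3) follow from Lemmas~\ref{L:smooth} and \ref{L:reductive} and Proposition~\ref{P:hereditary}. In (2) we may assume that $A$ is local, with maximal ideal $\m$. Apply $\phi$ to $A$-points. The required chain consists of the preimages of the $V_i$, followed by the kernels of the maps $G(A)\to G(A/\m^i)$. In (4) take $\phi(g)=g-1$ and $V_i=1+(\rad B)^{i+1}$. When $p>2$ the same chain works for $\phi(g)=\frac12(g-g^{-1})$. This logarithm commutes with the automorphism $g\mapsto(g^*)^{-1}$, so (5) follows from Lemma~\ref{L:smooth}(4) and Proposition~\ref{P:hereditary}.
\end{proof}

For the logarithm $g\mapsto g-1$ on $B^\times$, a linear subgroup $H$ is dense in $1+\h$. It follows that the linear subgroups containing the scalars are the unit groups of the unital subalgebras $\h\subseteq B$. Their unipotent admissible subgroups are the groups $1+\n$, where $\n$ is a nilpotent two-sided ideal of $\h$.

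\section{Reduction along a normal unipotent subgroup}
\label{S:step}

In this section and the next we fix $\chi\in\g^*$ and assume:
\begin{enumerate}
\item[(L)] $G$ is logarithmic. If $p=2$ then $G=B^\times$ and $\phi(g)=g-1$.
\end{enumerate}

\subsection{Statement of the reduction}
For a nilpotent element $x\in\g$ put
$$\lambda(x):=\sum_{i\ge0}\chi(x^{[p]^i})^{1/p^i},\qquad\text{so that}\qquad\lambda(x)^p-\lambda(x^{[p]})=\chi(x)^p.$$
This is the only eigenvalue of $x$ on a $U_\chi(\g)$-module.

Let $\h\subseteq\g$ be a restricted subalgebra and let $\n$ be a unipotent restricted ideal of $\h$. Suppose that $\lambda$ is linear on $\n$ and vanishes on $[\h,\n]$. We define
$$A(\h,\n):=U_\chi(\h)/(x-\lambda(x)\mid x\in\n).$$
As a left module this is $U_\chi(\h)\otimes_{U_\chi(\n)}\k_\lambda$, so it has a basis of restricted monomials in a basis of a complement to $\n$. The shift $x\mapsto x+\lambda(x)$ identifies $U_\chi(\n)$ with the local algebra $U_0(\n)$. So on a non-zero $U_\chi(\h)$-module the $\lambda$-eigenspace of $\n$ is a non-zero submodule. Thus $A(\h,\n)$ and $U_\chi(\h)$ have the same simple modules, and we identify their Grothendieck groups.

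A \emph{pair} $(H,N)$ consists of a linear subgroup $H\subseteq G$ and a unipotent subgroup $N$, admissible in $H$, such that $H$ fixes $\chi|_\n$. When $p=2$ we also require that $H$ contains the scalars. For a pair, $\lambda|_\n=\sum_i\theta^i(\chi|_\n)$ is linear and $H$-invariant by Lemma~\ref{L:theta}. So $A(\h,\n)$ is defined.

Let $(H,N)$ be a pair, and let $E\supseteq N$ be a unipotent subgroup admissible in $H$. Throughout this section $\perp$ is taken in $\h$. Put
$$H':=(H^{\chi|_\e})^\circ,\qquad N':=(H'\cap E)^\circ,\qquad\fk:=(\e\cap\h^\perp)/\n.$$
By Lemma~\ref{L:smooth}, $(H',N')$ is a pair, with $\h'=\e^\perp$ and $\n'=\e\cap\e^\perp$. The space $\fk$ depends only on $\chi|_\e$, so it is an $H'$-module. We also have
\begin{equation}
\label{e:radical}
\h'\cap(\h')^\perp=\e^\perp\cap(\e+\h^\perp)=\n'+\h^\perp.
\end{equation}

\begin{Theorem}
\label{T:step}
There is an exact, fully faithful functor $F:A(\h',\n')\lmod\to A(\h,\n)\lmod$ with the following properties.
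\begin{enumerate}
\item It is bijective on isomorphism classes of simple modules.
\item It multiplies dimensions by $p^{d(\chi|_\h)-d(\chi|_{\h'})}$.
\item On Grothendieck groups, $F([Y][M])=[FY][M]$ for every rational $H$-module $M$.
\item If $Y$ is simple then $[Q(FY)]=F([Q(Y)][\Sb(\fk)])$, where the projective covers are taken over $A(\h,\n)$ and $A(\h',\n')$ respectively.
\end{enumerate}
\end{Theorem}

\subsection{The elementary case}
We say that $E$ is \emph{elementary} if $[\e,\e]\subseteq\n$ and $\e^{[p]}\subseteq\n$, and if in addition $\lambda([\e,\e])=0$ when $p=2$. In this subsection $E$ is elementary.

\begin{Lemma}
\label{L:eigen}
The function $\lambda$ is linear on $\e$, and $\lambda([y,x])=\chi([y,x])$ for all $y\in\h$ and $x\in\e$.
\end{Lemma}
\begin{proof}
On $\e$ we have $\lambda=\chi+\delta$, where $\delta(x)=\lambda(x^{[p]})^{1/p}$ and $x^{[p]}\in\n$. The correction terms in Jacobson's formula lie in $[\e,\n]$ when $p>2$, and in $[\e,\e]$ when $p=2$. In both cases $\lambda$ kills them, so $\delta$ is linear. Since $H$ fixes $\lambda|_\n$, the group $H(\k)$ fixes $\delta$. As $H$ is smooth it follows that $\delta([\h,\e])=0$.
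\end{proof}

The form $\chi([\cdot,\cdot])$ on $\e$ is $H$-invariant, because $[\e,\e]\subseteq\n$. So its radical $\n'$ is a restricted ideal of $\h$. Put
$$\s:=(\n')^\perp,\qquad c:=\dim\h/\s,\qquad 2r:=\dim\e/\n'.$$
By Lemma~\ref{L:eigen}, $\s$ is the stabiliser of $\lambda|_{\n'}$ in $\h$. It is therefore a restricted subalgebra, and $A(\s,\n')$ is defined. The form on $\e/\n'$ is non-degenerate, so
$$\s=\h'+\e,\qquad\h'\cap\e=\n'.$$
Finally, $\fk$ is an $\s$-submodule of codimension $c$ in $\n'/\n$, and $\e$ acts trivially on it.

\begin{Lemma}
\label{L:induction}
The functor $I:A(\s,\n')\lmod\to A(\h,\n)\lmod$ given by $IY:=U_\chi(\h)\otimes_{U_\chi(\s)}Y$ is exact, fully faithful and bijective on simple modules. If $Y$ is simple, then $Q(IY)$ has a filtration with sections $I(Q(Y)\otimes\Sb^j(\fk))$ for $j\ge0$.
\end{Lemma}
\begin{proof}
Let $A=A(\h,\n)$ and let $R\subseteq A$ be the subalgebra generated by $\n'$. The elements $\bar x:=x-\lambda(x)$ with $x\in\n'$ commute and satisfy $\bar x^p=0$. By the PBW theorem $R\cong\Sb(\n'/\n)$, and $A$ is free over $R$. Let $\m$ be the maximal ideal of $R$, and write $M^\m$ for the subspace of an $R$-module $M$ killed by $\m$. The adjoint action makes $R$ a restricted $\h$-module, and $\s$ preserves $\m$. The ideal
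$$\fj:=\{f\in R\mid U_0(\h)\cdot f\subseteq\m\}$$
is $\h$-stable. It is the kernel of the natural map $R\to\Hom_{U_0(\s)}(U_0(\h),\k)$, so $\dim R/\fj\le p^c$. The two-sided ideal $\fj A=A\fj$ is nilpotent and kills every $IY$.

Choose a basis $y_1,\dots,y_c$ of a complement to $\s$ in $\h$, and $x_1,\dots,x_c\in\n'$ with $\lambda([x_i,y_j])=\delta_{ij}$. Then $IY=\bigoplus_a y^a\otimes Y$, where $a$ ranges over $\{0,\dots,p-1\}^c$. Commuting $\bar x_i$ to the right gives
$$\bar x_i(y^a\otimes v)\equiv a_i\,y^{a-\epsilon_i}\otimes v\pmod{\textstyle\sum_{|b|\le|a|-2}y^b\otimes Y}.$$
It follows that $(IY)^\m=Y$, and that $\prod_i\bar x_i^{p-1}$ acts non-trivially when $Y\ne0$. This product spans the socle of the subalgebra $R_0$ generated by the $\bar x_i$. So $R_0\cap\fj=0$, and by dimensions $R=R_0\oplus\fj$.

Let $M$ be an $A/\fj A$-module. Then $M^\m$ is an $A(\s,\n')$-module. The natural map $I(M^\m)\to M$ is injective, as it is injective on the $R$-socle. Since $R/\fj$ is a local Frobenius algebra of dimension $p^c$, we have $\dim M\le p^c\dim M^\m$. So the map is bijective. Hence $I$ is an equivalence onto $(A/\fj A)\lmod$, with inverse $M\mapsto M^\m$. This proves the first assertion.

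If $f\in\fj$ is congruent to $\bar x$ modulo $\m^2$, then $\lambda([y,x])\equiv y\cdot f\equiv0$ modulo $\m$ for every $y\in\h$. So the image of $\fj$ in $\m/\m^2=\n'/\n$ lies in $\fk$. It equals $\fk$, because $R=R_0\oplus\fj$. Choose $w_1,\dots,w_l\in\fj$ lifting a basis of $\fk$. The $\bar x_i$ and $w_i$ generate $R$ and have zero $p$th powers, so by dimensions they present $R$ as a truncated polynomial algebra, and $\fj=(w_1,\dots,w_l)$. Therefore $\fj^j/\fj^{j+1}$ is free over $R/\fj$, and $\fj^j/\m\fj^j\cong\Sb^j(\fk)$ as $\s$-modules.

Now let $Q=Q(IY)$. Then $Q/\fj Q\cong I(Q(Y))$. As $Q$ is free over $R$, multiplication gives an isomorphism
$$\fj^jQ/\fj^{j+1}Q\cong(\fj^j/\fj^{j+1})\otimes_{R/\fj}Q/\fj Q.$$
The first factor on the right is free over $R/\fj$. So the subspace killed by $\m$ is the $\s$-module
$$(\fj^j/\m\fj^j)\otimes(Q/\fj Q)^\m\cong\Sb^j(\fk)\otimes Q(Y).$$
The submodules $\fj^jQ$ thus form the required filtration.
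\end{proof}

\begin{Lemma}
\label{L:weil}
We have $A(\s,\n')\cong\Mat_{p^r}(\k)\otimes A(\h',\n')$. The resulting equivalence $Y\mapsto\k^{p^r}\otimes Y$ commutes with tensoring by restricted $\s/\e$-modules.
\end{Lemma}
\begin{proof}
If $p=2$ then $r=0$ by Lemma~\ref{L:eigen}, and there is nothing to prove. Let $p>2$. For $x\in\e$ the element $\bar x=x-\lambda(x)$ of $A(\s,\n')$ depends only on $x+\n'$. These elements satisfy $[\bar x,\bar x']=\chi([x,x'])$ and $\bar x^p=0$. So they generate a reduced Weyl algebra $\mathcal W\cong\Mat_{p^r}(\k)$. For $y\in\h'$ we have $[y,\bar x]=\overline{[y,x]}$, by Lemma~\ref{L:eigen}.

The elements $\bar x\bar x'+\bar x'\bar x$ span a Lie algebra isomorphic to $\fsp(\e/\n')$. This gives a Lie homomorphism $q:\fsp(\e/\n')\to\mathcal W$ with $[q(a),\bar x]=\overline{ax}$. The element $q(a)^p-q(a^p)$ is central in $\mathcal W$, hence scalar. Its $p$th root is a linear form in $a$, invariant under the symplectic group, and so it is zero.

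For $y\in\h'$ write $q(y)$ for the value of $q$ on the operator induced by $y$. The elements $y':=y-q(y)$ commute with $\mathcal W$. It follows that $y\mapsto y'$ is a Lie homomorphism and that $(y')^p-(y^{[p]})'=\chi(y)^p$. Also $y'=\lambda(y)$ for $y\in\n'$. We obtain a surjection $\mathcal W\otimes A(\h',\n')\to A(\s,\n')$ between algebras of the same dimension.

On $\k^{p^r}\otimes Y$ an element $y\in\h'$ acts by $q(y)\otimes1+1\otimes y$, whilst $\e$ acts on the first factor. This gives the last claim.
\end{proof}

Now put $FY:=I(\k^{p^r}\otimes Y)$. Properties (1) and (4) of Theorem~\ref{T:step} follow from the last two lemmas. The functor multiplies dimensions by $p^{c+r}$, and by \eqref{e:radical}
$$2d(\chi|_\h)-2d(\chi|_{\h'})=\dim\h/\h'+\dim\n'/(\n'\cap\h^\perp)=(c+2r)+c.$$
This proves (2). In (3) we may take $M$ simple. Then $E$ acts trivially on $M$, and the claim follows from Lemma~\ref{L:weil} and the tensor identity for $I$. So the theorem holds when $E$ is elementary.

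\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{T:step}]
We use induction on $\dim E/N$, the case $E=N$ being trivial. We first find an elementary subgroup $E_1$, admissible in $H$, with $N\subsetneq E_1\subseteq E$.

Suppose that $p>2$. By Proposition~\ref{P:hereditary} the group $H$ has a chain \eqref{e:chain}. Take the largest $i$ with $(E\cap V_i)^\circ\not\subseteq N$, and put $E_1:=N(E\cap V_i)^\circ$.

Suppose that $p=2$. Then $\h$ is an associative algebra, with nilpotent ideals $\n\subsetneq\e$. Let $M=\e_1/\n$ be a simple sub-bimodule of $\e/\n$, and put $E_1:=1+\e_1$. The radical of $\h$ kills $M$, so $\e_1^2\subseteq\n$. Consider the alternating form $\beta(x,x')=\lambda([x,x'])$ on $M$. The identity $[ax,x']-[x,x'a]=[a,xx']$ gives $\beta(ax,x')=\beta(x,x'a)$ for $a\in\h$. So $\beta$ defines a bimodule map $M\to M^*$. If this map is non-zero, then $M\cong\End(V)$ for a simple $\h$-module $V$, and $\beta$ is a non-zero multiple of $\Tr(xx')$. That form is not alternating, as one sees from an idempotent of rank one. Hence $\beta=0$ and $E_1$ is elementary.

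The elementary case, applied to $E_1$, gives a pair $(H_1,N_1)$, a module $\fk_1$ and a functor $F_1$. Put $E_2:=(H_1\cap E)^\circ$. Then $\e_2/\n_1$ embeds in $\e/\e_1$, so the inductive hypothesis applies to $(H_1,N_1)$ and $E_2$. It gives $(H_2,N_2)$, $\fk_2$ and $F_2$.

Clearly $H'\subseteq H_2$, and we claim that $\h_2=\h'+\n_1$. Let $y\in\h_2$. The form $\chi([y,\cdot])$ on $\e$ vanishes on $\e_2=\e\cap\e_1^\perp$. So it agrees on $\e$ with $\chi([x,\cdot])$ for some $x\in\e_1$. Then $y-x\in\h'\subseteq\h_1$, and so $x\in\e_1\cap\h_1=\n_1$. This proves the claim.

Since $\n_1\subseteq\n_2=\h_2\cap\e$, the inclusion of $\h'$ induces an isomorphism $\h'/\n'\cong\h_2/\n_2$. Therefore $A(\h',\n')\cong A(\h_2,\n_2)$ and $d(\chi|_{\h'})=d(\chi|_{\h_2})$. The functor $F:=F_1F_2$ now satisfies (1), (2) and (3). By (4) for $F_1$, and (3) and (4) for $F_2$, we have
$$[Q(FY)]=F\big([Q(Y)][\Sb(\fk_2)][\Sb(\fk_1)]\big).$$
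Equation \eqref{e:radical} for $E_1$ shows that $\fk_2=(\n_1+(\e\cap\h^\perp))/\n_1$. Also $\n_1\cap\h^\perp=\e_1\cap\h^\perp$. Hence there is an exact sequence of $H'$-modules $0\to\fk_1\to\fk\to\fk_2\to0$, and (4) follows.
\end{proof}

\section{Simple modules, Cartan invariants and blocks}
\label{S:main}

\subsection{The reductive group attached to a $p$-character}
We keep hypothesis (L). Put $H_0:=G$ and $N_0:=1$, and define inductively
\begin{equation}
\label{e:sequence}
U_i:=R_u(H_i),\qquad H_{i+1}:=(H_i^{\chi|_{\fu_i}})^\circ,\qquad N_{i+1}:=(H_{i+1}\cap U_i)^\circ.
\end{equation}
These groups do not depend on the logarithm. By Lemma~\ref{L:smooth} and Proposition~\ref{P:hereditary}, each $(H_i,N_i)$ is a pair, and $U_i\supseteq N_i$ is admissible in $H_i$. For large $i$ the group $H_i$ is a constant group $C$, and $N_i=R_u(C)$. We put
\begin{equation}
\label{e:k}
L:=C/R_u(C),\qquad\fk:=\bigoplus_{i\ge0}\{x\in\fu_i\mid\chi([x,\h_i])=0\}/\n_i.
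\end{equation}
The sum is finite and is a $C$-module. We regard $\fk$ as an $L$-module by replacing it with the sum of its composition factors. The group $L$ has a logarithm, so it is almost standard by Lemma~\ref{L:reductive}.

\begin{Lemma}
\label{L:extension}
We can write $\chi|_\fc=\chi_0+\psi$, with $\chi_0\in(\fc^*)^C$ and $\psi\in\fl^*$.
\end{Lemma}
\begin{proof}
Let $\fu=\Lie R_u(C)$. We must extend the invariant form $\chi|_\fu$ to an invariant form on $\fc$. Let $T$ be a maximal torus of $C$. For each simple root $\alpha$ of $L$, lift the root vectors for $\pm\alpha$ to $T$-weight vectors $e_{\pm\alpha}\in\fc$. The elements $[e_\alpha,e_{-\alpha}]$ are fixed by $T$. They are linearly independent modulo $\fu$, since $L$ is almost standard. So $\chi|_\fu$ has a $T$-invariant extension $\chi_0$ which vanishes on them.

The subalgebra $\fc^{\chi_0}$ contains $\fu$ and $\ft$. By considering weights we see that it also contains every $e_{\pm\alpha}$. As $p$ is good for $L$, these generate $\fc$. Since $C^{\chi_0}$ is smooth by Lemma~\ref{L:smooth}(2), it is equal to $C$.
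\end{proof}

The form $\psi$ is unique up to adding an $L$-invariant form. We fix one choice.

\subsection{The main theorem}

\begin{Theorem}
\label{T:main}
Let $G$ satisfy {\rm(L)} and let $\chi\in\g^*$. There is an exact, fully faithful functor $F:U_\psi(\fl)\lmod\to U_\chi(\g)\lmod$ such that:
\begin{enumerate}
\item $F$ is bijective on isomorphism classes of simple modules;
\item $\dim FY=p^{d(\chi)-d(\psi)}\dim Y$ for every $Y$;
\item $[Q(FY):FY']=[Q(Y)\otimes\Sb(\fk):Y']$ for all simple modules $Y$ and $Y'$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\fu=\Lie R_u(C)$. By Lemma~\ref{L:theta} there is $\eta\in(\fc^*)^C$ such that $\k_\eta$ has $p$-character $\chi_0$. Since $\chi_0=\chi$ on $\fu$, we have $\eta=\lambda$ on $\fu$. So $Y\mapsto Y\otimes\k_\eta$ is an equivalence $U_\psi(\fl)\lmod\to A(\fc,\fu)\lmod$. As $\chi_0$ vanishes on $[\fc,\fc]$, we have $d(\chi|_\fc)=d(\psi)$.

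Apply Theorem~\ref{T:step} to each pair $(H_i,N_i)$, with $E=U_i$, and let $F$ be the composite of the resulting functors with this equivalence. Its target is the category of modules over $A(\g,0)=U_\chi(\g)$. Parts (1) and (2) follow at once. The modules which occur in Theorem~\ref{T:step}(4) are the summands of \eqref{e:k}. Theorem~\ref{T:step}(3) allows us to move their truncated symmetric algebras through the remaining functors, and this gives (3).
\end{proof}

Combining the theorem with (R1) proves the conjectures of Kac and Humphreys for $G$.

\begin{Corollary}
\label{C:KW}
Every $U_\chi(\g)$-module has dimension divisible by $p^{d(\chi)}$, and some $U_\chi(\g)$-module has dimension exactly $p^{d(\chi)}$. $\hfill\qed$
\end{Corollary}

\subsection{Blocks}
We use the notation of Section~\ref{ss:reductive} for $(L,\psi)$. Let $\Gamma\subseteq\ft^*$ be the $\F_p$-span of the differentials of the weights of $\fk$. It is $W$-stable, and $\Lambda_\psi+\Gamma=\Lambda_\psi$.

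\begin{Corollary}
\label{C:blocks}
Let $Y$ and $Y'$ be composition factors of $Z(\mu)$ and $Z(\mu')$ respectively. Then $FY$ and $FY'$ lie in the same block of $U_\chi(\g)$ if and only if $\mu'\in W\cdot\mu+\Gamma$.
\end{Corollary}
\begin{proof}
The condition defines an equivalence relation on $\Lambda_\psi$. Suppose that $FY'$ occurs in $Q(FY)$. By Theorem~\ref{T:main}(3), $Y'$ occurs in $Y''\otimes\Sb(\fk)$ for some simple $Y''$ in the block of $Y$. Now (R2) and \eqref{e:vermatensor} give $\mu'\in W\cdot\mu+\Gamma$. So the condition is necessary.

For the converse, note that $\k\oplus\fk$ is a summand of $\Sb(\fk)$. The summand $\k$ shows that $F$ maps each block of $U_\psi(\fl)$ into a single block of $U_\chi(\g)$. Let $b(\mu)$ be the block containing $F(Z(\mu))$. Then $b$ is constant on $W$-conjugate elements of $\Lambda_\psi$. Let $\gamma$ be a weight of $\fk$. By \eqref{e:vermatensor}, each composition factor of $Z(\mu+d\gamma)$ occurs in $Y''\otimes\fk$ for some composition factor $Y''$ of $Z(\mu)$. Hence $b(\mu+d\gamma)=b(\mu)$. Finally, suppose that $\mu'\in w\cdot\mu+\Gamma$. Then $w\cdot\mu\in\Lambda_\psi$, and $b(\mu')=b(w\cdot\mu)=b(\mu)$.
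\end{proof}

\section{Truncated current Lie algebras}
\label{S:currents}

From now on $G$ is standard reductive, with non-degenerate invariant symmetric form $\kappa$, and $m\ge1$. We assume that $p>2$ or that $G$ is a product of general linear groups. By Proposition~\ref{P:examples} the group $G_m$ satisfies (L). So Section~\ref{S:main} proves the theorem in the introduction.

\begin{Remark}
\label{R:two}
Let $p=2$ and let $G$ be any standard group. Its root system has type {\sf A}, and there is a torus $S$ such that $\g\oplus\s$ is isomorphic to a product of general linear algebras, as a restricted Lie algebra \cite[6.2]{GP}. Our results therefore apply to $U_\chi(\g_m)\otimes U_0(\s_m)$. The second factor is a product of $p^{\dim S}$ commutative local algebras of dimension $p^{m\dim S}$. So the simple modules, blocks and Cartan invariants of $U_\chi(\g_m)$ can be read off in this case too.
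\end{Remark}

\subsection{Homogeneous $p$-characters}
Let $x\in\g$ and $1\le j\le m$, and define $\chi\in\g_m^*$ by $\chi(yt^i)=\delta_{ij}\kappa(x,y)$. Let $L$ be the reductive quotient of $(G^x)^\circ$, and identify a maximal torus $T$ of $G^x$ with its image in $L$. Let $\Gamma\subseteq\Lambda_0$ be spanned by the differentials of the weights of $T$ on $\g^x$ if $j=m$, and on $\g$ if $j<m$. For $\mu\in\Lambda_0$ put $l_\mu:=\sum_{\nu\in\Lambda_0}[Z(\nu):Y(\mu)]$, where the modules are those of (R3) for $U_0(\fl)$.

\begin{Theorem}
\label{T:homogeneous}
The algebra $U_\chi(\g_m)$ has $p^{\rank L}$ simple modules $V(\mu)$, indexed by $\mu\in\Lambda_0$. We have
$$\dim V(\mu)=p^{\frac{j+1}{2}\dim G\cdot x}\dim Y(\mu),$$
$$[Q(V(\mu)):V(\mu')]=\begin{cases}l_\mu l_{\mu'}\,p^{\dim\g_m^\chi-\dim L}/|\Gamma|&\text{if }\mu-\mu'\in\Gamma,\\0&\text{otherwise.}\end{cases}$$
\end{Theorem}
\begin{proof}
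In \eqref{e:sequence} we have $\fu_0=t\g_m$, and so
$$\h_1=\bigoplus_{i<j}\g^xt^i\oplus\bigoplus_{i\ge j}\g t^i,\qquad\g_m^\chi=\bigoplus_{i\le j}\g^xt^i\oplus\bigoplus_{i>j}\g t^i.$$
Since $j\ge1$ we have $\chi([\h_1,\h_1])=0$. By Lemma~\ref{L:smooth}(2), $H_1$ fixes $\chi|_{\h_1}$. Thus $C=H_1$, its reductive quotient is the group $L$ above, and we may take $\psi=0$. The module \eqref{e:k} is $(\g_m^\chi\cap t\g_m)\oplus\Lie R_u(G^x)$. It has dimension $\dim\g_m^\chi-\dim L$, and its weights span $\Gamma$. Put $V(\mu):=F(Y(\mu))$. The first two claims follow from Theorem~\ref{T:main} and (R3).

The weights of $\ft$ on $\Sb(\fk)$ are the elements of $\Gamma$, each with multiplicity $p^{\dim\fk}/|\Gamma|$. By (R3) and \eqref{e:vermatensor} the Cartan invariant is
$$\frac{p^{\dim\fk}}{|\Gamma|}\sum_{\nu\in\Lambda_0}\sum_{\gamma\in\Gamma}[Z(\nu):Y(\mu)]\,[Z(\nu+\gamma):Y(\mu')].$$
The group $\Gamma$ contains the differentials of the roots of $L$. So $[Z(\nu):Y(\mu)]$ vanishes unless $\nu\in\mu+\Gamma$, and the formula follows.
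\end{proof}

When $x$ is nilpotent of standard Levi type this recovers the number of simple modules found in \cite[\S6]{CT}. When $x=0$ it recovers the Cartan invariants of \cite[\S7]{CT}, with the rank in that formula read as the semisimple rank.

\subsection{The general linear algebra}
For $\g=\gl_n$ the construction is pure linear algebra, and is valid for every $p$. Start from the associative algebra $B_0=\Mat_n(\k[t]/(t^{m+1}))$ and put
$$B_{i+1}:=\{a\in B_i\mid\chi([a,\rad B_i])=0\}.$$
These are the Lie algebras of the groups $H_i$, so they are unital subalgebras. For large $i$ we have $\fl=B_i/\rad B_i$, which is a product of matrix algebras. The trace form identifies $\psi$ with a tuple of matrices. Let $n_1,\dots,n_s$ be the sizes of all of their Jordan blocks.

\begin{Theorem}
\label{T:gl}
For every $\chi\in(\gl_n)_m^*$, the simple $U_\chi((\gl_n)_m)$-modules are parametrised by tuples $(X_1,\dots,X_s)$, where $X_i$ is a multiset of $n_i$ elements of $\F_p$. Their number is
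$$\prod_{i=1}^s\binom{p+n_i-1}{n_i}.$$
\end{Theorem}
\begin{proof}
By Theorem~\ref{T:main} it suffices to consider $U_\psi(\fl)$. By \cite[Theorem~3.2]{FP1} and a twist by a one dimensional module, we may pass to the centraliser of the semisimple part of $\psi$ and assume that $\psi$ is nilpotent. It then has standard Levi form, for a Levi subgroup with Weyl group $W_I=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_s}$. In this case the simple modules correspond bijectively to the $W_I$-orbits on $\Lambda_0$ under the dot action \cite{FP2}, \cite[10.8]{Ja1}. These orbits are the stated tuples.
\end{proof}

\begin{Remark}
\label{R:geometry}
For any $G$ and $\chi$, write $\chi(yt^m)=\kappa(x_0,y)$. Then $H_1$ maps into $G^{x_0}$, so $L$ is a subquotient of $G^{x_0}$. This has two consequences.
\begin{enumerate}
\item If $(G^{x_0})^\circ$ is solvable then $L$ is a torus, and every simple $U_\chi(\g_m)$-module has dimension $p^{d(\chi)}$. This covers all $\chi$ for which $x_0$ is regular or distinguished nilpotent. It includes the example in \cite[\S6.1]{CT} which has no baby Verma modules.
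\item Only finitely many root systems occur for $L$ as $m$ and $\chi$ vary. So once $p$ exceeds a bound depending only on $\rank G$, the results of \cite{BMR,BM} apply to every $U_\psi(\fl)$ which arises. Through $F$ they describe the simple $\g_m$-modules, for all $m$, in terms of the Springer fibres of $L$.
\end{enumerate}
\end{Remark}

\end{document}
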